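\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{eje}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\dd{\,\mathrm{d}}

\title[Phase transitions for suspension flows: a short proof]
{A short proof of the phase transition theorem for suspension flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iommi and Jordan on the pressure
function of suspension flows over countable Markov shifts with the BIP
property. Two pointwise inequalities replace the study of sequences of
invariant measures. The proof includes the strict convexity of the pressure,
covers positive potentials that are not bounded away from zero on cylinders,
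and dispenses with one of the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of the pressure for suspension flows over
countable Markov shifts. When the alphabet is finite, suspension flows model
Axiom A flows \cite{bo1,ra}, and the pressure of a H\"older potential depends
analytically on the inverse temperature (see \cite{br} for the thermodynamic
formalism of these flows). Infinite alphabets appear when the phase space is
not compact, as for the positive geodesic flow on the modular surface
\cite{gk}. In that case analyticity may fail.

Iommi and Jordan \cite[Theorem 4.1]{ij} described this failure for flows of
finite entropy over a shift with the BIP property, and for potentials $g$
whose integral $\Delta_g$ along the fibres is negligible at infinity compared
with the roof function $\tau$. The function $t\mapsto P_\Phi(tg)$ never goes
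below a critical exponent $s_\infty$ determined by $\tau$. If $\Delta_g>0$,
then either it is real analytic on $\R$, or it equals $s_\infty$ up to some
point $t_0$ and is real analytic and strictly convex afterwards. Related
results were later obtained for geodesic flows on manifolds with cusps, using
symbolic dynamics in \cite{irv} and escape of mass in \cite{rv}. For suspension
flows, the pressure at infinity and the compactness and semi-continuity
properties of invariant measures are studied in \cite{ve,ijv}.

Our purpose is to prove the theorem of \cite{ij} without studying the behaviour
of measures at infinity. We use instead two inequalities between functions on
the base. The first is
\[
|t\Delta_g|\le \epsilon\tau+K,
\]
which is immediate from the hypothesis. It locates the region where
$P(t\Delta_g-s\tau)$ is finite. In \cite{ij} this is done by means of sequences
of invariant measures with $\int\tau\dd\nu_n\to\infty$, supplied by an external
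lemma that has to be extended from the full shift. The second is
\[
G+u\Delta_g\ge M,
\]
where $G$ is an auxiliary function that is large outside a compact set and can
be added to the potential at a finite cost in pressure. It yields both the
limit of the pressure at $-\infty$ and the existence of $t_0$, which receive
separate proofs in \cite{ij}. It also applies when $\Delta_g$ is positive but
has infimum zero on a cylinder, a case that the estimate in
\cite[Lemma 4.5]{ij} does not reach (Example \ref{ex1}). Finally, we prove the
strict convexity, which is stated in \cite{ij} without an argument. References
to \cite{ij} follow the numbering of the arXiv version.

Some of the ideas are borrowed. The passage from the shift to the flow by the
Implicit Function Theorem is that of \cite{ij}. The second inequality is a
pointwise form of the principle that a summable potential forces tightness,
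which is used for zero temperature limits in \cite{jmu,fv}; the function $G$ is
built by the usual device for proving tightness in a product space. Deducing
strict convexity from the comparison of Gibbs measures is classical
\cite{bo2}. We quote only standard facts on the pressure of the shift, all of
which are also quoted in \cite{ij}.

The note is organised as follows. Section \ref{sec:pre} lists those facts and
Section \ref{sec:pres} recalls the pressure of the flow. The theorem is stated
and proved in Section \ref{sec:pt}. Section \ref{sec:ex} has two examples on
the role of positivity.

\section{Preliminaries}\label{sec:pre}

\subsection{Thermodynamic formalism for countable Markov shifts}

Let $\N_0=\N\cup\{0\}$ and let $B$ be an $\N_0\times\N_0$ matrix of zeros and
ones with no zero row or column. The shift $\sigma$ acts on
\[
\Sigma=\{(x_j)_{j\ge0}\in\N_0^{\N_0}: B(x_j,x_{j+1})=1\text{ for all }j\},
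\]
a closed subset of the product space. Put $C_n=\{x\in\Sigma:x_0=n\}$.
Throughout, $(\Sigma,\sigma)$ is topologically mixing and has the \emph{BIP
property}: there is a finite set of symbols such that every symbol may be
preceded by one of them and followed by one of them.

A function $\psi:\Sigma\to\R$ is \emph{locally H\"older} if
\[
V_n(\psi)=\sup\{|\psi(x)-\psi(y)|:x_j=y_j\text{ for }0\le j<n\}
\]
is finite for all $n\ge1$ and decays exponentially. Such a function is
continuous, and bounded on each $C_n$. Its \emph{Gurevich pressure} is
\[
P(\psi)=\lim_{n\to\infty}\frac1n\log\sum_{x\in C_0,\ \sigma^nx=x}
\exp\sum_{j=0}^{n-1}\psi(\sigma^jx).
\]
We write $\M_\sigma$ for the set of invariant probability measures, $\M_c$ for
those with compact support, and $h(\nu)$ for the entropy of $\nu$. A measure in
$\M_c$ sees only finitely many symbols, so it has finite entropy and integrates
every continuous function. An \emph{equilibrium measure} for $\psi$ is a
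measure $\nu\in\M_\sigma$ with $\psi\in L^1(\nu)$ and
$h(\nu)+\int\psi\dd\nu=P(\psi)$.

\begin{teo}[Mauldin--Urba\'nski, Sarig]\label{shift}
Let $\psi,\psi'$ be locally H\"older.
\begin{enumerate}
\item[(a)] $P(\psi)=\sup\{h(\nu)+\int\psi\dd\nu:\nu\in\M_c\}$. The supremum is
the same over all $\nu\in\M_\sigma$ with $\psi\in L^1(\nu)$.
\item[(b)] $P(\psi)<\infty$ if and only if
$\sum_n\exp(\sup_{C_n}\psi)<\infty$.
\item[(c)] The function $(t,s)\mapsto P(t\psi+s\psi')$ is real analytic on any
open subset of $\R^2$ where it is finite.
\item[(d)] If $P(\psi)<\infty$, then $\psi$ has a Gibbs measure
$\nu\in\M_\sigma$. In particular, $x\mapsto\psi(x)-\log\nu(C_{x_0})$ is
bounded. If $\psi\in L^1(\nu)$, then $\nu$ is the only equilibrium measure for
$\psi$.
\end{enumerate}
\end{teo}

For (a) see \cite{sa1} and \cite[Section 2.1]{mu}; for (b),
\cite[Proposition 2.1.9]{mu}; for (c), \cite[Theorem 2.6.12]{mu} or
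\cite[Theorem 2.4]{bckm}; and for (d), \cite[Theorem 1]{sa2} and
\cite[Theorem 2.2.9]{mu}. We refer to these statements by their letters.

\subsection{Suspension flows}

Let $\tau:\Sigma\to\R$ be locally H\"older with $\inf\tau>0$. The
\emph{suspension semi-flow} $\Phi$ with roof function $\tau$ moves points
upwards at unit speed in
\[
Y=\{(x,r):x\in\Sigma,\ 0\le r\le\tau(x)\}\big/\,(x,\tau(x))\sim(\sigma x,0).
\]
For a continuous $g:Y\to\R$ we set $\Delta_g(x)=\int_0^{\tau(x)}g(x,r)\dd r$.

\section{Topological pressure for suspension semi-flows}\label{sec:pres}

When $\Delta_g$ is locally H\"older, the pressure of $g$ is
\[
P_\Phi(g)=\inf\{s\in\R:P(\Delta_g-s\tau)\le0\},
\]
and the entropy of the semi-flow is $h(\Phi)=P_\Phi(0)$. These agree with the
definitions by periodic orbits and by invariant measures of the flow
\cite{bi,jkl,ke}. By (a), the inequality $P(\Delta_g-s\tau)\le0$ says that
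$h(\nu)+\int\Delta_g\dd\nu\le s\int\tau\dd\nu$ for all $\nu\in\M_c$. Hence
\begin{equation}\label{sup}
P_\Phi(g)=\sup_{\nu\in\M_c}\frac{h(\nu)+\int\Delta_g\dd\nu}{\int\tau\dd\nu}
\end{equation}
and
\begin{equation}\label{iff}
P(\Delta_g-s\tau)\le0\quad\Longleftrightarrow\quad P_\Phi(g)\le s.
\end{equation}

\section{Phase transitions}\label{sec:pt}

A \emph{phase transition} is a point at which $t\mapsto P_\Phi(tg)$ is not real
analytic. Suppose that $h(\Phi)<\infty$. We have $P(0)=\infty$ by (b), and
$P(-h(\Phi)\tau)\le0$ by \eqref{iff}. Therefore $\tau$ is unbounded, and there
is a number $s_\infty\in[0,h(\Phi)]$ such that $P(-s\tau)$ is infinite for
$s<s_\infty$ and finite for $s>s_\infty$.

\begin{teo}[Iommi--Jordan]\label{main}
Let $(Y,\Phi)$ be a suspension semi-flow as above, with $h(\Phi)<\infty$.
Suppose that $\Delta_g$ is locally H\"older and that
\begin{equation}\label{hyp}
\lim_{n\to\infty}\frac{\sup_{C_n}\Delta_g}{\inf_{C_n}\tau}=0.
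\end{equation}
\begin{enumerate}
\item For every $t\in\R$ we have $s_\infty\le P_\Phi(tg)<\infty$. If
$\Delta_g>0$ everywhere, then $P_\Phi(tg)\to s_\infty$ as $t\to-\infty$.
\item If $P(t\Delta_g-s_\infty\tau)=\infty$ for every $t\in\R$, then
$t\mapsto P_\Phi(tg)$ is real analytic on $\R$.
\item If $\Delta_g>0$ everywhere and $P(t^*\Delta_g-s_\infty\tau)<\infty$ for
some $t^*\in\R$, then
\[
t_0=\sup\{t:P(t\Delta_g-s_\infty\tau)\le0\}
\]
is a real number. The function $t\mapsto P_\Phi(tg)$ equals $s_\infty$ on
$(-\infty,t_0]$, and is real analytic and strictly convex on $(t_0,\infty)$.
\end{enumerate}
\end{teo}

The statement in \cite{ij} also assumes that the infimum of
$\int\Delta_g\dd\nu/\int\tau\dd\nu$ over invariant measures is zero. We do not
need this.

\begin{proof}
Write $\phi=\Delta_g$, $p(t)=P_\Phi(tg)$ and $F(t,s)=P(t\phi-s\tau)$. On $C_n$
we have $|\phi|\le|\sup_{C_n}\phi|+V_1(\phi)$. So by \eqref{hyp}, for every
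$t\in\R$ and $\epsilon>0$ there is a constant $K$ such that
\begin{equation}\label{first}
|t\phi|\le\epsilon\tau+K\quad\text{on }\Sigma.
\end{equation}

\begin{lema}\label{analytic}
The function $F$ is finite for $s>s_\infty$, and $s_\infty\le p(t)<\infty$ for
all $t$. If $p(t)>s_\infty$, then $F(t,p(t))=0$ and $p$ is real analytic near
$t$.
\end{lema}

\begin{proof}
By \eqref{first},
\[
P(-(s+\epsilon)\tau)-K\le F(t,s)\le P(-(s-\epsilon)\tau)+K.
\]
Taking $\epsilon<|s-s_\infty|$ shows that $F$ is infinite for $s<s_\infty$ and
finite for $s>s_\infty$. On the half-plane $s>s_\infty$ it is real analytic by
(c), and $\partial F/\partial s\le-\inf\tau<0$ by (a). It follows from
\eqref{iff} that $s_\infty\le p(t)<\infty$, and that the zeros of $F$ in this
half-plane are exactly the points $(t,p(t))$ with $p(t)>s_\infty$. The analytic
Implicit Function Theorem gives the last claim.
\end{proof}

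This proves the first assertion of (1). It also proves (2), since
$F(t,s_\infty)=\infty$ implies $p(t)>s_\infty$ by \eqref{iff}. From now on
$\phi>0$ everywhere.

\begin{lema}\label{freeze}
If $\psi$ is locally H\"older and $P(\psi)<\infty$, then $P(\psi-u\phi)\le0$
for all sufficiently large $u$.
\end{lema}

\begin{proof}
By (b), the series $\sum_n\exp(\sup_{C_n}\psi)$ converges. It still converges
after its terms are multiplied by suitable factors $e^{b_n}$ with
$0\le b_n\to\infty$; for example $e^{b_n}=\sqrt{r_0/r_n}$, where $r_n$ is the
sum of the terms of index at least $n$. Put $b(x)=b_{x_0}$. By (b) again, there
is $M>0$ with $P(\psi+b)\le M$. Define
\[
G=\sum_{j\ge0}2^{-j-1}\,b\circ\sigma^j,\qquad
L=\{x\in\Sigma:b_{x_j}\le2^{j+1}M\text{ for all }j\ge0\}.
\]
The set $L$ is closed in a product of finite sets, hence compact, so there is
$\delta>0$ with $\phi\ge\delta$ on $L$. Outside $L$ we have $G>M$. Since $G$
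and $\phi$ are non-negative, for $u\ge M/\delta$ we obtain
\[
G+u\phi\ge M\quad\text{on }\Sigma.
\]
For $\nu\in\M_c$, invariance gives $\int G\dd\nu=\int b\dd\nu$, and so
$-u\int\phi\dd\nu\le\int b\dd\nu-M$. By (a),
$P(\psi-u\phi)\le P(\psi+b)-M\le0$.
\end{proof}

Take $\psi=-s\tau$, with $s>s_\infty$ arbitrary. Lemma \ref{freeze} and
\eqref{iff} give $p(t)\le s$ for all sufficiently negative $t$. This completes
the proof of (1).

For (3), take $\psi=t^*\phi-s_\infty\tau$. Lemma \ref{freeze} shows that the
set
\[
\{t:F(t,s_\infty)\le0\}=\{t:p(t)=s_\infty\}
\]
is not empty. By \eqref{sup}, the finite function $p$ is convex, hence
continuous; it is also non-decreasing and tends to $\infty$ as $t\to\infty$.
The set is therefore a half-line $(-\infty,t_0]$ with $t_0\in\R$. On
$(t_0,\infty)$ we have $p>s_\infty=p(t_0)$, so there $p$ is real analytic by
Lemma \ref{analytic} and strictly increasing by convexity. Only strict
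convexity remains.

\begin{lema}\label{strict}
The function $p$ is not affine on any interval $[t_1,t_2]$ with $t_0<t_1<t_2$.
\end{lema}

\begin{proof}
For $t>t_0$ the potential $\psi_t=t\phi-p(t)\tau$ has pressure zero. Let
$\nu_t$ be its Gibbs measure. If $0<\epsilon<p(t)-s_\infty$, then (d), (b) and
Lemma \ref{analytic} give
\[
\int e^{\epsilon\tau}\dd\nu_t\le
\mathrm{const}\cdot\sum_n\exp\Big(\sup_{C_n}(\psi_t+\epsilon\tau)\Big)<\infty.
\]
Thus $\nu_t$ integrates $\tau$, and also $\phi$ by \eqref{first}. By (d), it is
the only equilibrium measure for $\psi_t$.

Suppose that $p$ is affine on $[t_1,t_2]$, and let $t$ be the midpoint. The two
numbers $h(\nu_t)+\int\psi_{t_i}\dd\nu_t$ are at most $0$ by (a), and their
mean is $h(\nu_t)+\int\psi_t\dd\nu_t=0$. So both vanish, and
$\nu_{t_1}=\nu_t=\nu_{t_2}$. By (d), the function
\[
\psi_{t_1}-\psi_{t_2}=(p(t_2)-p(t_1))\,\tau-(t_2-t_1)\,\phi
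\]
is then bounded. As $p(t_2)>p(t_1)$, inequality \eqref{first} forces $\tau$ to
be bounded, which is false.
\end{proof}

This finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}
Lemma \ref{analytic} makes no assumption on the sign of $\Delta_g$. Since $p$
is convex and $p\ge s_\infty$, the set $\{p=s_\infty\}$ is a closed interval,
possibly empty, and $p$ is real analytic away from its endpoints. So under
\eqref{hyp} there are never more than two phase transitions.
\end{rem}

\section{Examples}\label{sec:ex}

In both examples $\Sigma$ is the full shift, $\tau=\log2$ on
$C_0\cup C_1\cup C_2$, and $\tau=\log(n\log^2n)$ on $C_n$ for $n\ge3$. By (b),
$s_\infty=1$ and $P(-\tau)<\infty$. It is enough to specify $\phi=\Delta_g$,
since one can take $g(x,r)=2\phi(x)\tau(x)^{-1}\sin^2(\pi r/\tau(x))$.

\begin{eje}[Positivity need not be uniform on cylinders]\label{ex1}
Let $\phi(x)=1/(1+x_1)$. Part (3) of Theorem \ref{main} applies with $t^*=0$,
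so there is a phase transition. However, $\inf_{C_n}\phi=0$ for every $n$.
Hence, for all $t\le0$,
\[
\sum_n\exp\Big(\sup_{C_n}(t\phi-\tau)\Big)
=\frac32+\sum_{n\ge3}\frac1{n\log^2n}>1.
\]
The upper bound for the pressure by the logarithm of this sum, used in
\cite[Lemma 4.5]{ij}, therefore cannot show that $P(t\phi-\tau)\le0$. This is
why Lemma \ref{freeze} works with a compact set rather than a finite union of
cylinders.
\end{eje}

\begin{eje}[Non-negativity is not enough]
Let $\phi=0$ on $C_0\cup C_1\cup C_2$ and $\phi=1$ elsewhere. Inserting the
uniform Bernoulli measure on the symbols $0,1,2$ in \eqref{sup} gives
$P_\Phi(tg)\ge\log3/\log2>s_\infty$ for every $t$. Thus the limit in (1) and
the conclusion of (3) both fail if $\Delta_g>0$ is weakened to $\Delta_g\ge0$.
\end{eje}

\end{document}
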